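\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\gp}[2]{\langle #1\rangle_{#2}}
\newcommand{\mass}[1]{\lVert\mu_{#1}\rVert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the global shadow lemma]{A short proof of the global shadow lemma for geometrically finite Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global shadow lemma of Bray and Tiozzo, both for hyperbolic metric spaces and for strictly convex Hilbert geometries. The only quantity estimated directly is the total mass of the conformal density, which in a cusp is comparable to a Poincar\'e series of the parabolic subgroup. The measure of every shadow is then recovered from the total mass by a Tauberian argument.
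\end{abstract}

\maketitle

\section{Introduction}

The \emph{global shadow lemma} determines, up to a bounded factor, the Patterson--Sullivan measure of every shadow centered on the limit set of a geometrically finite group. Bray and Tiozzo \cite{BT} established it for strictly convex Hilbert geometries, as a consequence of a theorem on Gromov hyperbolic spaces. This note gives a simpler proof of both statements.

Let a discrete group $\Gamma$ act by isometries on a Hilbert geometry or a hyperbolic metric space, with distance $d$, basepoint $o$ and limit set $\Lambda_\Gamma$. We write
\[
h(x):=d(x,\Gamma o).
\]
For a boundary point $\xi$, we let $t\mapsto\xi_t$ be any unit speed geodesic ray from $o$ to $\xi$.

\begin{definition}
For $t\ge0$, the \emph{shadow} $V(o,\xi,t)$ consists of the boundary points $\eta$ whose Gromov product with $\xi$ satisfies $\gp{\eta,\xi}{o}\ge t$.
\end{definition}

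To a subgroup $\Pi<\Gamma$ we attach the counting function $B_\Pi(t):=\#\{g\in\Pi: d(o,go)\le t\}$ and the two exponents
\[
\delta_\Pi:=\limsup_{t\to\infty}\frac{\log B_\Pi(t)}{t},\qquad
a_\Pi:=\limsup_{t\to\infty}\frac{\log B_\Pi(t)-\delta_\Pi t}{\log t}.
\]
The notation $f\asymp f'$ means that $f/f'$ lies between two positive constants.

\begin{theorem}[{\cite[Theorem 1.2]{BT}}]\label{T:hilbert}
Let $\Omega\subset\mathbb RP^n$ be a strictly convex domain with $C^1$ boundary, preserved by a discrete geometrically finite group $\Gamma<\PSL(n+1,\mathbb R)$. Suppose that the convex hull $X$ of $\Lambda_\Gamma$ in $\Omega$ is Gromov hyperbolic for the Hilbert metric. Fix $o\in X$ and a horoball decomposition, and let $\mu_o$ be the Patterson--Sullivan measure. Then, uniformly in $\xi\in\Lambda_\Gamma$ and $t\ge0$,
\[
\mu_o(V(o,\xi,t))\asymp \big(1+h(\xi_t)\big)^{a_\Pi}\,e^{-\delta_\Gamma t+(2\delta_\Pi-\delta_\Gamma)h(\xi_t)}.
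\]
Here $\Pi$ is the stabilizer of the center of the horoball containing $\xi_t$, and is trivial if there is no such horoball.
\end{theorem}

In \cite{BT} the first factor is written $h(\xi_t)^{a_\Pi}$. The two forms are equivalent when the horoballs stay a definite distance from $\Gamma o$. The form above also holds when they do not.

\subsection{Shadow lemma for hyperbolic metric spaces}

A geometrically finite group has finitely many orbits of parabolic points. Choose representatives $p_1,\dots,p_k$, with stabilizers $\Pi_1,\dots,\Pi_k$, and put $B_i:=B_{\Pi_i}$. Given a horoball decomposition, set
\[
b(x):=\begin{cases}B_i(2h(x))&\text{if $x$ lies in a horoball centered at a point of $\Gamma p_i$,}\\ 1&\text{if $x$ lies in no horoball.}\end{cases}
\]

\begin{theorem}[{\cite[Theorem 1.4]{BT}}]\label{T:main}
Let $\Gamma$ be a geometrically finite group of isometries of a proper geodesic hyperbolic space $X$, and fix $o\in X$ and a horoball decomposition. Let $\{\mu_x\}_{x\in X}$ be a quasi-conformal density of dimension $\delta$ on $\Lambda_\Gamma$ without atoms, and suppose that the parabolic subgroups $\Pi_i$ are $\delta$-tempered. Then, uniformly in $\xi\in\Lambda_\Gamma$ and $t\ge0$,
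\[
\mu_o(V(o,\xi,t))\asymp b(\xi_t)\,e^{-\delta(t+h(\xi_t))}.
\]
\end{theorem}

The terms are defined in Sections \ref{S:gf} and \ref{S:mass}.

\subsection{Idea of the proof}

Let $\mass{x}$ be the total mass of $\mu_x$. Theorem \ref{T:main} is the product of two estimates:
\begin{equation}\label{E:two}
\mass{\xi_t}\asymp b(\xi_t)e^{-\delta h(\xi_t)}
\qquad\text{and}\qquad
\mu_o(V(o,\xi,t))\asymp e^{-\delta t}\mass{\xi_t}.
\end{equation}
The first involves no shadows. Since the total mass is coarsely $\Gamma$-invariant, it reduces to one sum over each of the groups $\Pi_i$.

The second involves no group. When $x$ moves a distance $R$ further along the ray from $\xi_t$, the mass which $\mu_x$ gives to the complement of $V(o,\xi,t)$ shrinks by a factor of about $e^{-\delta R}$. Temperedness says that the total mass shrinks at a strictly slower exponential rate. Hence a definite proportion of the mass was in the shadow to begin with.

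\subsection{Historical remarks}

The global shadow lemma goes back to Sullivan \cite{Sul} and Stratmann--Velani \cite{SV} in constant curvature. Schapira \cite{Sch} extended it to variable curvature, and \cite{BT} adapts her strategy. That proof estimates a shadow centered at a parabolic point and, separately, its complement. It then makes these estimates uniform over all cusps, treats the non-cuspidal part by a covering argument, and concludes with three cases according to the position of the cusp relative to the shadow. Here these steps are replaced by the two estimates \eqref{E:two}. Das--Simmons--Urba\'nski \cite[Theorem 17.2.2]{DSU} give upper and lower bounds with no growth hypothesis, by a formula that distinguishes rays entering a cusp from rays leaving it. Recently Kim and Oh \cite{KO} obtained a global shadow lemma for relatively Morse groups in higher rank, a setting we do not address.

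Several of our ingredients are borrowed. In constant curvature, $x\mapsto\mass{x}$ is the eigenfunction of the Laplacian whose behavior in cusps was studied by Sullivan \cite{Sul}. Tiling the limit set by parabolic translates of a compact set is a standard device, used for instance in \cite{DOP,Sch,BT}. The second estimate in \eqref{E:two} has the form of Roblin's \emph{shadow principle} \cite{Rob} (see also \cite{Cou}), which he proved along orbits of the normalizer of $\Gamma$. Our proof of it is the differencing trick behind the monotone density theorems of Tauberian theory \cite{BGT}. The contribution of this note is the observation that temperedness is what this trick needs, so that the total mass alone determines all shadows. For the passage to Hilbert geometry we follow \cite{BT} and use the same kind of outside input. No result of \cite{BT} is assumed.

\subsection{Structure of the paper}

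Sections \ref{S:hyp} and \ref{S:gf} contain the definitions and the coarse geometry. The first estimate in \eqref{E:two} is proved in Section \ref{S:mass} and the second in Section \ref{S:proof}. Theorem \ref{T:hilbert} is deduced in Section \ref{S:hilbert}.

\section{Hyperbolic metric spaces}\label{S:hyp}

Let $(X,d)$ be a proper geodesic hyperbolic space with Gromov boundary $\partial X$ and basepoint $o$. We abbreviate $|x|:=d(o,x)$ for a point, $|g|:=d(o,go)$ for an isometry, and $s^+:=\max\{s,0\}$. The constants in $O(1)$ and $\asymp$ may depend on $X$, $o$, the group, the horoball decomposition and the density. They never depend on the points, group elements or real parameters under consideration.

The Gromov product and the Busemann function are
\[
\gp{y,z}{x}:=\tfrac12\big(d(x,y)+d(x,z)-d(y,z)\big),\qquad \beta_z(x,y):=d(x,z)-d(y,z).
\]
They are extended to boundary points by taking lower limits; upper limits would change them by $O(1)$ (see \cite[III.H.3]{BH}). Both are invariant under isometries. The function $\beta_\xi$ is $1$-Lipschitz in each variable, and up to $O(1)$ it is an antisymmetric cocycle. There is a constant $\alpha$ such that, for $x\in X$ and $\xi,\eta,\zeta\in X\cup\partial X$,
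\begin{align}
\gp{\xi,\zeta}{x}&\ge\min\{\gp{\xi,\eta}{x},\gp{\eta,\zeta}{x}\}-\alpha,\label{E:hyp}\\
\beta_\eta(o,x)&=2\gp{\eta,x}{o}-|x|+O(1),\label{E:bus}\\
\beta_\xi(o,x)+\beta_\eta(o,x)&=2\gp{\xi,\eta}{o}-2\gp{\xi,\eta}{x}+O(1)\qquad(\xi\ne\eta).\label{E:base}
\end{align}
The first line is hyperbolicity. The other two are exact identities for points of $X$, and pass to the limit.

\begin{lemma}\label{L:ray}
Let $\xi\in\partial X$, $y\in X$ and $c\ge0$ satisfy $\gp{y,\xi}{o}\ge|y|-c$. Then for all $\eta\in X\cup\partial X$,
\[
\big|\gp{\eta,y}{o}-\min\{|y|,\gp{\eta,\xi}{o}\}\big|\le c+\alpha.
\]
In particular,
\begin{equation}\label{E:ray}
\beta_\eta(o,\xi_t)=2\min\{t,\gp{\eta,\xi}{o}\}-t+O(1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:hyp}, $\gp{\eta,y}{o}\ge\min\{\gp{\eta,\xi}{o},|y|\}-c-\alpha$. In the other direction, $\gp{\eta,y}{o}\le|y|$, so \eqref{E:hyp} also gives $\gp{\eta,\xi}{o}\ge\gp{\eta,y}{o}-c-\alpha$. For \eqref{E:ray}, take $y=\xi_t$ and $c=O(1)$, and use \eqref{E:bus}.
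\end{proof}

\section{Geometrical finiteness}\label{S:gf}

Let $\Gamma$ be a non-elementary group of isometries acting properly discontinuously on $X$. A point $p\in\Lambda_\Gamma$ is \emph{parabolic} if its stabilizer is infinite and has no loxodromic element. It is \emph{bounded} if moreover the stabilizer acts cocompactly on $\Lambda_\Gamma\setminus\{p\}$. We assume that $\Gamma$ is \emph{geometrically finite}: each limit point is conical or bounded parabolic. The set $\mathcal P$ of parabolic points is then a finite union of orbits $\Gamma p_1,\dots,\Gamma p_k$, and all its points are bounded \cite{Tuk,Bow}.

Let $C_\Gamma$ be the union of the geodesics with both ends in $\Lambda_\Gamma$. By thinness of triangles, the rays from $o$ to $\Lambda_\Gamma$ stay within a uniformly bounded distance of $C_\Gamma$. We fix $L$ so that they all lie in the $\Gamma$-invariant set
\[
Y:=\{y\in X: d(x,y)\le L\text{ for some }x\in C_\Gamma\}.
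\]

\subsection{Horoball decomposition}

A \emph{horoball} centered at $p$ is a set $H_p=\{D_p>0\}$, where the \emph{depth} $D_p$ has the form $D_p(x)=c_p-\beta_p(x,o)$ with $c_p\in\mathbb R$. Thus $D_p$ is $1$-Lipschitz and $H_p$ is open.

\begin{definition}\label{D:horo}
A \emph{horoball decomposition} is a family of pairwise disjoint horoballs $\{H_p\}_{p\in\mathcal P}$ such that
\begin{enumerate}
\item the Hausdorff distance between $\gamma H_p$ and $H_{\gamma p}$ is bounded uniformly in $\gamma\in\Gamma$ and $p\in\mathcal P$;
\item $h$ is bounded on the \emph{non-cuspidal part} $C_\Gamma\setminus\bigcup_pH_p$.
\end{enumerate}
\end{definition}

Such families exist by Bowditch \cite[Proposition 6.13]{Bow}, and we fix one. We record two consequences of the definition:
\begin{equation}\label{E:depth}
D_{\gamma p}(\gamma x)=D_p(x)+O(1)\qquad\text{and}\qquad D_p(x)\le h(x)+O(1).
\end{equation}
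Indeed, $D_{\gamma p}(\gamma x)-D_p(x)$ is independent of $x$ up to $O(1)$, by the cocycle property. By (1) it is bounded below on $\partial H_p$ and bounded above on $\gamma^{-1}\partial H_{\gamma p}$, which proves the first estimate. Next, $o$ lies in at most one horoball, so $D_p(\gamma o)=D_{\gamma^{-1}p}(o)+O(1)$ is uniformly bounded above. The second estimate follows because $D_p$ is $1$-Lipschitz.

\subsection{Tempered growth}

\begin{definition}[\cite{BT}]
A parabolic subgroup $\Pi$ is \emph{$\delta$-tempered} if
\[
0<\lim_{r\to\infty}\inf_{t>0}\frac1r\log\frac{B_\Pi(t+r)}{B_\Pi(t)}
\qquad\text{and}\qquad
\lim_{r\to\infty}\sup_{t>0}\frac1r\log\frac{B_\Pi(t+r)}{B_\Pi(t)}<\delta.
\]
\end{definition}

If all the $\Pi_i$ are $\delta$-tempered, there are $\epsilon\in(0,\delta/2]$ and $r>0$ with $e^{\epsilon r}\le B_i(t+r)/B_i(t)\le e^{(\delta-\epsilon)r}$ for all $i$ and all $t>0$, hence also for $t=0$ by right continuity. Iterating, and using that $B_i$ is nondecreasing, we get
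\begin{equation}\label{E:tempered}
\epsilon u-O(1)\le\log\frac{B_i(t+u)}{B_i(t)}\le(\delta-\epsilon)u+O(1)\qquad(t,u\ge0).
\end{equation}

\subsection{The geometry of a cusp}\label{S:cusp}

Fix $i$, and write $p=p_i$ and $\Pi=\Pi_i$. Choose a compact set $K\subset\Lambda_\Gamma\setminus\{p\}$ whose $\Pi$-translates cover $\Lambda_\Gamma\setminus\{p\}$. By compactness, $\gp{\eta,p}{o}=O(1)$ for $\eta\in K$. To treat all horoballs of the orbit at once, we pull them back to $p$ and set
\[
W:=\Pi o\ \cup\ \bigcup_{\gamma\in\Gamma}\gamma^{-1}H_{\gamma p}.
\]
This set is $\Pi$-invariant. Since $\beta_p(o,x)=D_p(x)+O(1)$, it follows from \eqref{E:depth} that $\beta_p(o,\cdot)$ is bounded on $\Pi o$ and bounded below on $W$.

\begin{lemma}\label{L:cusp}
With this notation, the following hold.
\begin{enumerate}
\item If $x\in W$ and $\eta\in K$, then $\beta_\eta(o,x)=-|x|+O(1)$.
\item If $x\in W\cap Y$, then some $y\in\Pi x$ satisfies $h(y)=D_p(y)+O(1)$ and
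\begin{equation}\label{E:dist}
d(y,go)=h(y)+\big(|g|-2h(y)\big)^++O(1)\qquad\text{for all }g\in\Pi.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{E:bus}, $2\gp{x,p}{o}\ge|x|-O(1)\ge\gp{\eta,x}{o}-O(1)$. Hence \eqref{E:hyp} gives $\gp{\eta,p}{o}\ge\frac12\gp{\eta,x}{o}-O(1)$. So $\gp{\eta,x}{o}$ is bounded, and \eqref{E:bus} yields the claim.

(2) As $x\in Y$, there are $\zeta,\zeta'\in\Lambda_\Gamma$ with $\gp{\zeta,\zeta'}{x}=O(1)$. By \eqref{E:hyp} one of them, say $\zeta$, has $\gp{\zeta,p}{x}=O(1)$; in particular $\zeta\neq p$. Translating the pair $(x,\zeta)$ by an element of $\Pi$, we obtain a pair $(y,\eta)$ with $\eta\in K$. Now both $\gp{\eta,p}{y}$ and $\gp{\eta,p}{o}$ are bounded, so \eqref{E:base} and (1) give
\[
\beta_p(o,y)=|y|+O(1).
\]
By \eqref{E:depth}, it follows that $|y|=D_p(y)+O(1)\le h(y)+O(1)$. As $h(y)\le|y|$, the three numbers $|y|$, $D_p(y)$, $h(y)$ agree up to $O(1)$.

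Finally, \eqref{E:bus} gives $\gp{y,p}{o}=|y|+O(1)$, and $2\gp{go,p}{o}=|g|+O(1)$ for $g\in\Pi$. By Lemma \ref{L:ray},
\[
d(y,go)=|y|+|g|-2\gp{go,y}{o}=|y|+|g|-\min\{2|y|,|g|\}+O(1),
\]
which is \eqref{E:dist}.
\end{proof}

\begin{corollary}\label{C:thick}
The function $h$ is bounded on $Y\setminus\bigcup_{q\in\mathcal P}H_q$.
\end{corollary}

\begin{proof}
Let $z$ be in this set, and take $x\in C_\Gamma$ with $d(x,z)\le L$. If $x$ lies in no horoball, apply Definition \ref{D:horo}(2). If $x\in H_q$, then Lemma \ref{L:cusp}(2) and \eqref{E:depth} give $h(x)=D_q(x)+O(1)$, and $D_q(x)\le D_q(z)+L\le L$.
\end{proof}

\section{Quasi-conformal densities and their total mass}\label{S:mass}

A \emph{quasi-conformal density of dimension} $\delta>0$ on $\Lambda_\Gamma$ is a family $\{\mu_x\}_{x\in X}$ of finite, nonzero, mutually absolutely continuous Borel measures on $\Lambda_\Gamma$ such that, almost everywhere and uniformly in $x,y\in X$ and $\gamma\in\Gamma$,
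\begin{equation}\label{E:density}
\frac{d\gamma_*\mu_x}{d\mu_{\gamma x}}\asymp1
\qquad\text{and}\qquad
\frac{d\mu_x}{d\mu_y}(\eta)\asymp e^{-\delta\beta_\eta(x,y)}.
\end{equation}
In particular $\mass{\gamma x}\asymp\mass{x}$, and $\mass{x}\asymp1$ on any set where $h$ is bounded. The next computation needs no growth hypothesis.

\begin{proposition}[Total mass in a cusp]\label{P:mass}
Suppose that the density has no atoms. If $x\in Y$ lies in a horoball centered at a point of $\Gamma p_i$, then
\[
\mass{x}\asymp e^{-\delta h(x)}\int_0^\infty e^{-\delta u}B_i(2h(x)+u)\,du.
\]
\end{proposition}

\begin{proof}
We use the notation of Section \ref{S:cusp}. The translates $gK$, $g\in\Pi$, cover $\Lambda_\Gamma\setminus\{p\}$, which has full measure. In particular $\mu_o(K)>0$. This cover has bounded multiplicity. Indeed, if $\eta\in K\cap gK$, then by Lemma \ref{L:cusp}(1) both $\beta_\eta(o,go)$ and $\beta_\eta(go,o)=\beta_{g^{-1}\eta}(o,g^{-1}o)$ equal $-|g|+O(1)$. By antisymmetry $|g|=O(1)$, which leaves finitely many $g$.

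Choose $y\in\Gamma x\cap W$ satisfying \eqref{E:dist}, and put $s:=h(y)=h(x)$. Using \eqref{E:density}, then Lemma \ref{L:cusp}(1) at the points $g^{-1}y\in W$, and then \eqref{E:dist}, we find
\[
\mass{x}\asymp\sum_{g\in\Pi}\mu_y(gK)\asymp\sum_{g\in\Pi}\mu_{g^{-1}y}(K)\asymp\sum_{g\in\Pi}e^{-\delta d(y,go)}\asymp e^{-\delta s}\sum_{g\in\Pi}e^{-\delta(|g|-2s)^+}.
\]
Each term of the last sum is the integral of $\delta e^{-\delta u}$ over $\{u\ge0:|g|\le2s+u\}$. So the sum equals $\delta\int_0^\infty e^{-\delta u}B_i(2s+u)\,du$.
\end{proof}

\begin{corollary}\label{C:mass}
Under the hypotheses of Theorem \ref{T:main}, the following hold.
\begin{enumerate}
\item $\mass{x}\asymp m(x):=b(x)e^{-\delta h(x)}$ for $x\in Y$.
\item There is $\kappa<\delta$ such that, for every geodesic segment $[x,y]\subset Y$,
\[
\big|\log\mass{x}-\log\mass{y}\big|\le\kappa\,d(x,y)+O(1).
\]
\end{enumerate}
\end{corollary}

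\begin{proof}
(1) Outside the horoballs both sides are $\asymp1$, by Corollary \ref{C:thick}. Inside, \eqref{E:tempered} shows that the integral in Proposition \ref{P:mass} is $\asymp B_i(2h(x))$.

(2) By (1) we may replace the total mass by $m$. Put $\kappa:=\delta-2\epsilon\in[0,\delta)$ and $f_i(s):=\log B_i(2s)-\delta s$. Then \eqref{E:tempered} says precisely that
\begin{equation}\label{E:lip}
|f_i(s)-f_i(s')|\le\kappa|s-s'|+O(1)\qquad(s,s'\ge0).
\end{equation}
If $[x,y]$ lies in one horoball, then $\log m=f_i\circ h$ on it for some $i$, and we are done because $h$ is $1$-Lipschitz. Otherwise, since the horoballs are open and disjoint, some $z\in[x,y]$ lies in none of them. By Corollary \ref{C:thick},
\[
h(x)+h(y)\le d(x,y)+2h(z)=d(x,y)+O(1).
\]
It remains to note that $|\log m|\le\kappa h+O(1)$ on $Y$. This is \eqref{E:lip} with $s'=0$ inside the horoballs, and Corollary \ref{C:thick} outside.
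\end{proof}

\section{Proof of the global shadow lemma}\label{S:proof}

We now pass from total masses to shadows. The group plays no role in this step.

\begin{proposition}[Shadow principle]\label{P:principle}
Let $\{\mu_x\}_{x\in X}$ be finite nonzero measures on $\partial X$ satisfying the second relation in \eqref{E:density}, and let $\xi\in\partial X$. Suppose that there are $c>0$ and $\kappa<\delta$ such that
\[
\mass{\xi_{t+R}}\ge c\,e^{-\kappa R}\mass{\xi_t}\qquad\text{for all }t,R\ge0.
\]
Then $\mu_o(V(o,\xi,t))\asymp e^{-\delta t}\mass{\xi_t}$ for all $t\ge0$, with constants that depend on $c$ and $\kappa$ but not on $\xi$.
\end{proposition}

\begin{proof}
Define
\[
I(t):=\int_{\partial X}e^{2\delta\min\{t,\gp{\eta,\xi}{o}\}}\,d\mu_o(\eta).
\]
By \eqref{E:ray} and \eqref{E:density}, $I(t)\asymp e^{\delta t}\mass{\xi_t}$. The hypothesis therefore gives $I(t+R)\ge c'e^{(\delta-\kappa)R}I(t)$, with $c'>0$ independent of $\xi$, $t$ and $R$. Fix $R$ so that $c'e^{(\delta-\kappa)R}\ge2$.

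Write $V=V(o,\xi,t)$. On $V$, the integrand of $I(t)$ equals $e^{2\delta t}$ and that of $I(t+R)$ is at most $e^{2\delta(t+R)}$. Off $V$, the two integrands coincide. Hence
\[
e^{2\delta t}\mu_o(V)\le I(t)\le I(t+R)-I(t)\le e^{2\delta(t+R)}\mu_o(V).
\]
Thus $\mu_o(V)\asymp e^{-2\delta t}I(t)\asymp e^{-\delta t}\mass{\xi_t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Every ray from $o$ to $\Lambda_\Gamma$ lies in $Y$. By Corollary \ref{C:mass}(2), Proposition \ref{P:principle} applies to all these rays with the same $c$ and $\kappa$. Together with Corollary \ref{C:mass}(1), it gives
\[
\mu_o(V(o,\xi,t))\asymp e^{-\delta t}\mass{\xi_t}\asymp b(\xi_t)e^{-\delta(t+h(\xi_t))}.\qedhere
\]
\end{proof}

\section{Application to Hilbert geometry}\label{S:hilbert}

Let $\Omega$, $\Gamma$ and $X$ be as in Theorem \ref{T:hilbert}, and let $d$ be the Hilbert metric. It remains to check the hypotheses of Theorem \ref{T:main} and to compute $b$. We use four known results.

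\begin{enumerate}
\item[(A)] One has $0<\delta_\Gamma<\infty$, and the Patterson--Sullivan density is a conformal density of dimension $\delta_\Gamma$ on $\Lambda_\Gamma$, unique up to scaling and without atoms (\cite[Section 8]{BZ} and \cite[Theorem 1.6]{Bla}).
\item[(B)] For any matrix norm, $d(o,go)=\frac12\log(\|g\|\,\|g^{-1}\|)+O(1)$ for all $g\in\SL(n+1,\mathbb R)$ preserving $\Omega$ \cite[Proposition 10.1]{DGK}.
\item[(C)] If all eigenvalues of all elements of a discrete subgroup of $\SL(n+1,\mathbb R)$ have modulus one, then it is a cocompact lattice in its Zariski closure $G$. Moreover $G=M\ltimes U$, with $M$ compact and $U$ unipotent (\cite[Theorem 8.1]{ZZ}; for parabolic groups see also \cite[Section 7]{CM}).
\item[(D)] If $P$ is a positive proper polynomial on $\mathbb R^N$, then as $T\to\infty$ the Lebesgue measure of $\{P\le T\}$ is asymptotic to $cT^\lambda(\log T)^a$, for some $c>0$, some rational $\lambda\ge0$ and some integer $a\ge0$ \cite[Proposition 7.2 and Corollary 7.3]{BO}.
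\end{enumerate}

\subsection{Growth of parabolic subgroups}

The following statement and its proof are essentially those of \cite{BT}; compare \cite{BZ}.

\begin{proposition}\label{P:growth}
If $\Pi<\Gamma$ is the stabilizer of a parabolic point, then $0<\delta_\Pi<\infty$, $0\le a_\Pi<\infty$, and $B_\Pi(t)\asymp e^{\delta_\Pi t}(1+t)^{a_\Pi}$ for $t\ge0$.
\end{proposition}

\begin{proof}
Replace $\Pi$ by its preimage in $\SL(n+1,\mathbb R)$, which at most doubles $B_\Pi$. No $g\in\Pi$ is loxodromic, so $d(o,g^jo)/j\to0$. By (B) and the spectral radius formula, all eigenvalues of $g$ have modulus one. Thus (C) applies, and $U$ is nontrivial because $\Pi$ is infinite.

Take the Hilbert--Schmidt norm and put $\ell(g):=\frac12\log(\|g\|\,\|g^{-1}\|)$. Let $v(t)$ be the Haar measure of $\{u\in U:\ell(u)\le t\}$. In exponential coordinates on $U$, Haar measure is Lebesgue measure and $P:=e^{4\ell}$ is a positive proper polynomial. By (D), $v(t)\asymp e^{4\lambda t}t^a$ for large $t$. Here $\lambda>0$, since $\{P\le T\}$ contains a ball of radius $\asymp T^{1/\deg P}$ for large $T$.

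Multiplying by an element of a fixed compact set changes $\ell$ by $O(1)$. As $M$ is compact, the Haar measure of $\{g\in G:\ell(g)\le t\}$ is therefore also $\asymp e^{4\lambda t}t^a$ for large $t$. Tiling $G$ by the $\Pi$-translates of a relatively compact fundamental domain gives the same estimate for $\#\{g\in\Pi:\ell(g)\le t\}$, hence for $B_\Pi(t)$ by (B). It follows that $\delta_\Pi=4\lambda$ and $a_\Pi=a$. For bounded $t$ the claim is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{T:hilbert}}

The convex hull $X$ is closed and convex in $\Omega$, so it is a proper geodesic space, and it is hyperbolic by assumption. Because $\Omega$ is strictly convex, the geodesics are the straight segments, the closure of $X$ in $\overline\Omega$ is $X\cup\Lambda_\Gamma$, and rays with distinct endpoints diverge. Hence $X\cup\Lambda_\Gamma$ is the Gromov compactification of $X$, and $\Gamma$ acts geometrically finitely on $X$. Because $\partial\Omega$ is $C^1$, the Busemann functions of $\Omega$, and its Gromov products of distinct points, extend continuously to the boundary. They therefore restrict to those of $X$. By (A), $\{\mu_x\}_{x\in X}$ is a conformal density of dimension $\delta=\delta_\Gamma$ without atoms.

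Let $\Pi=\Pi_i$. The ray from $o$ to $p_i$ enters $H_{p_i}$, so the integral in Proposition \ref{P:mass} is finite for some $x$. By Proposition \ref{P:growth} this forces $\delta_\Pi<\delta_\Gamma$. The same proposition gives
\[
\delta_\Pi r-O(1)\le\log\frac{B_\Pi(t+r)}{B_\Pi(t)}\le\delta_\Pi r+a_\Pi\log(1+r)+O(1)\qquad(t,r\ge0).
\]
Since $0<\delta_\Pi<\delta_\Gamma$, the group $\Pi$ is $\delta_\Gamma$-tempered, and Theorem \ref{T:main} applies.

Finally, conjugating $\Pi_i$ in $\Gamma$ changes neither $\delta_{\Pi_i}$ nor $a_{\Pi_i}$. With $\Pi$ as in the statement of Theorem \ref{T:hilbert}, we thus have
\[
b(\xi_t)\asymp\big(1+h(\xi_t)\big)^{a_\Pi}e^{2\delta_\Pi h(\xi_t)};
\]
when $\Pi$ is trivial, both sides equal $1$. Substituting this in Theorem \ref{T:main} completes the proof. \qed

\begin{thebibliography}{BGT87}

\bibitem[BO12]{BO} Y. Benoist and H. Oh, \emph{Effective equidistribution of $S$-integral points on symmetric varieties}, Ann. Inst. Fourier \textbf{62} (2012), 1889--1942.

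\bibitem[BGT87]{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.

\bibitem[Bla21]{Bla} P.-L. Blayac, \emph{Patterson--Sullivan densities in convex projective geometry}, arXiv:2106.08089.

\bibitem[BZ21]{BZ} P.-L. Blayac and F. Zhu, \emph{Ergodicity and equidistribution in Hilbert geometry}, arXiv:2106.08079.

\bibitem[Bow12]{Bow} B. H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem[BT21]{BT} H. Bray and G. Tiozzo, \emph{A global shadow lemma and logarithm law for geometrically finite Hilbert geometries}, arXiv:2111.04618.

\bibitem[BH99]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Cou22]{Cou} R. Coulon, \emph{Patterson--Sullivan theory for groups with a strongly contracting element}, arXiv:2206.07361.

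\bibitem[CM14]{CM} M. Crampon and L. Marquis, \emph{Finitude g\'eom\'etrique en g\'eom\'etrie de Hilbert}, Ann. Inst. Fourier \textbf{64} (2014), 2299--2377.

\bibitem[DOP00]{DOP} F. Dal'bo, J.-P. Otal and M. Peign\'e, \emph{S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. \textbf{118} (2000), 109--124.

\bibitem[DGK17]{DGK} J. Danciger, F. Gu\'eritaud and F. Kassel, \emph{Convex cocompact actions in real projective geometry}, arXiv:1704.08711.

\bibitem[DSU17]{DSU} T. Das, D. Simmons and M. Urba\'nski, \emph{Geometry and dynamics in Gromov hyperbolic metric spaces}, Math. Surveys Monogr. \textbf{218}, Amer. Math. Soc., 2017.

\bibitem[KO26]{KO} D. M. Kim and H. Oh, \emph{Global shadow estimates and Hausdorff measure criteria in higher rank}, arXiv:2606.19779.

\bibitem[Rob05]{Rob} T. Roblin, \emph{Un th\'eor\`eme de Fatou pour les densit\'es conformes avec applications aux rev\^etements galoisiens en courbure n\'egative}, Israel J. Math. \textbf{147} (2005), 333--357.

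\bibitem[Sch04]{Sch} B. Schapira, \emph{Lemme de l'ombre et non divergence des horosph\`eres d'une vari\'et\'e g\'eom\'etriquement finie}, Ann. Inst. Fourier \textbf{54} (2004), 939--987.

\bibitem[SV95]{SV} B. Stratmann and S. L. Velani, \emph{The Patterson measure for geometrically finite groups with parabolic elements, new and old}, Proc. London Math. Soc. \textbf{71} (1995), 197--220.

\bibitem[Sul84]{Sul} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. \textbf{153} (1984), 259--277.

\bibitem[Tuk98]{Tuk} P. Tukia, \emph{Conical limit points and uniform convergence groups}, J. Reine Angew. Math. \textbf{501} (1998), 71--98.

\bibitem[ZZ22]{ZZ} F. Zhu and A. Zimmer, \emph{Relatively Anosov representations via flows I: theory}, arXiv:2207.14737.

\end{thebibliography}

\end{document}
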